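# Resurgence of the Generator in the Perturbative Renormalization-Group Method

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lie-group form of the perturbative renormalization group (RG) method gives the RG equation as a power series in ε, which may diverge. We prove that this series is resurgent: its Borel transform can be continued along paths of any given length that avoid a finite set. The set is determined by the exponents of the perturbation and by the complex singular times of the leading-order RG solution. The theorem holds in a Banach space under two hypotheses, neither of which can be dropped. It applies to every autonomous polynomial weakly nonlinear oscillator, to forced oscillators, to a boundary layer problem and to perturbed nonlinear Schrödinger equations.

## 1 Introduction

The RG method of Chen, Goldenfeld and Oono [1] absorbs the secular terms of a naive perturbation series into the integral constants. Goto, Masutomi and Nozaki [2] interpreted the resulting transformation as a Lie group, and the RG equation as its generator. Their recipe yields the generator as an asymptotic series, which they summed in a linear example. The group law has since been proved to all orders as an identity of formal series [3], and the method has been related to normal forms [4]. Chiba [5] proved error estimates at every finite order. He also showed that convergence of the infinite-order equation is tied to a torus symmetry of the original system.

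The RG series is an averaging series, and more is known from that side. For analytic periodic systems the remainder can be made exponentially small [6], and the exponent can be estimated from the averaged flow in complex time [7]. Ramis and Schäfke [8] proved that the series is Gevrey-1, which means that its Borel transform converges near the origin. Sauzin [9] used the Borel transformation in this problem and in the splitting of separatrices. Costin, Dupaigne and Kruskal [10] Borel-summed a class of adiabatic invariants.

The global continuation of a Borel transform with respect to a parameter is the subject of Écalle's parametric resurgence [11]. It has been established for linear difference equations [12] and for second-order WKB series [13]. Kamimoto and Sauzin [14] mention it as an expected property of a nonlinear scalar equation. We know of no such theorem for the RG generator of a general nonlinear system. Two difficulties arise there. Infinitely many harmonics interact, and the equation for the generator loses derivatives.

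In this paper we prove that the generator is resurgent and locate its possible Borel singularities. We expand it in trees, as is customary in averaging [15]. The Borel transform of each term is an integral over a simplex, a tree version of Écalle's weighted convolution [11]. We continue it by moving the simplex with a Lipschitz vector field, an idea that Sauzin introduced for ordinary convolution products [16, 14]. The vector fields used there treat the integration variables separately, whereas our singularities constrain their weighted partial sums. The main new step is to construct a vector field for this situation, with bounds independent of the tree and of the harmonics.

In Section **2.A** we solve an example, and in Section **2.B** we state the theorem. The proof occupies Sections **2.C**–**2.F**. Section **2.G** shows what happens in the presence of small divisors. Sections **3** and **4** apply the theorem to ordinary and partial differential equations (ODE and PDE). Section **5** summarizes the result as a recipe.

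## 2 Borel Transform of the Generator

The Borel transform of $h=\sum_{n\ge0}h_n\epsilon^n$ is

$$\hat h(\zeta)=\sum_{n\ge1}h_n\frac{\zeta^{n-1}}{(n-1)!}.$$

Following [14], we call a holomorphic germ at 0 *endlessly continuable* if it has the following property. For every $L>0$ there is a finite set $\Sigma_L$ such that the germ continues along every Lipschitz path of length less than $L$ that starts at 0 and afterwards avoids $\Sigma_L$. The series $h$ is *resurgent* if $\hat h$ converges and is endlessly continuable. The coefficients may lie in a Banach space.

### 2.A A Solvable System

Let $F$ be a holomorphic vector field with flow $\Phi_s$, and put $\mathcal Lh=Dh\cdot F$. Consider

$$\dot x=\epsilon F(x),\qquad \dot a=\epsilon e^{-it}x,\qquad \dot b=\epsilon e^{it}a. \tag{2.1}$$

The substitution $a=\tilde a+e^{-it}w(x)$, $b=\tilde b-i\epsilon e^{it}\tilde a$ removes the oscillating terms if $\epsilon\mathcal Lw-iw=\epsilon x$. The RG equation is then

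$$\dot x=\epsilon F(x),\qquad \dot{\tilde a}=0,\qquad \dot{\tilde b}=\epsilon w(x),\qquad w=i\epsilon\sum_{n\ge0}(-i\epsilon\mathcal L)^nx .$$

Hence

$$\hat w(\zeta)=i\,\Phi_{-i\zeta}(x). \tag{2.2}$$

The Borel transform of the generator reproduces the leading-order orbit in complex time. A general resurgence theorem must therefore assume that this orbit is endlessly continuable.

### 2.B General System

Let $X$ be a complex Banach space and $\mathcal O\subset X$ an open set. Let $S\subset\mathbb C$ be a finitely generated additive semigroup containing 0. We study

$$\frac{dx}{dt}=\epsilon\sum_{\mu\in S}e^{-\mu t}f_\mu(x,\epsilon), \tag{2.3}$$

where $(f_\mu)_{\mu\in S}$ is a holomorphic map from a neighbourhood of $\mathcal O\times\{0\}$ into $\ell^1(S;X)$. Polynomial perturbations of a diagonal linear system take this form after variation of constants. We set $F=f_0(\cdot,0)$ and keep the notation $\Phi_s$, $\mathcal L$.

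We look for formal series

$$x=y+\sum_{k\in S\setminus0}e^{-kt}w_k(y,\epsilon),\qquad \frac{dy}{dt}=\epsilon V(y,\epsilon),\qquad V=F+g, \tag{2.4}$$

with $w_k,g=O(\epsilon)$. Write $f_{\mu,j,a}(y)=\partial_\epsilon^jD^af_\mu(y,0)/(j!\,a!)$ and

$$E_k=\sum_{j,a\ge0}\ \sum_{\mu+k_1+\dots+k_a=k}\epsilon^jf_{\mu,j,a}(y)[w_{k_1},\dots,w_{k_a}].$$

Comparison of harmonics gives

$$g=E_0-F,\qquad w_k=R_k\,(Dw_k\cdot g-E_k),\qquad R_k=\sum_{n\ge0}(\epsilon/k)^{n+1}\mathcal L^n. \tag{2.5}$$

Since $R_k$ raises the order in ε, these equations determine $g$ and the $w_k$ uniquely.

Let $G_\tau$ be the formal flow of $\epsilon V$. Substituting $y=G_tA$ in (2.4) produces the naive series whose secular polynomials in the resonant part vanish at $t=0$. Thus $\tilde A(t)=G_tA$ is the renormalization transformation, $\tilde A(t+\tau)=G_\tau\tilde A(t)$, and $\epsilon V$ is the generator of [2].

Let $\Gamma\subset\mathbb C$ be the group generated by $S$. Fix a $\mathbb Z$-basis $(\omega_i)$ of $\Gamma$. We write $[\mu]$ for the coordinate vector of $\mu\in\Gamma$ and measure such vectors in the maximum norm.

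**Theorem.** *Let $y_0\in\mathcal O$, and assume:*

*(H1) the nonzero elements of $S$ are bounded away from 0;*

*(H2) the orbit $s\mapsto\Phi_s(y_0)$ is endlessly continuable with values in $\mathcal O$, with exceptional sets $\Sigma_L$.*

*Then $V(y_0,\epsilon)$ and the $\ell^1$-valued series $(w_k(y_0,\epsilon))_k$ are resurgent. For paths of length less than $L$, their exceptional set can be taken to be*

$$\Omega=\Big\{\sum_{p\in P\setminus0}n_p\,p\ :\ n_p\in\Gamma,\ |[n_p]|\le\nu\Big\},\qquad P=\{0\}\cup\Sigma_{c_*L+1}. \tag{2.6}$$

*Here $c_*$ depends only on $S$, and ν only on $S$, $P$ and $L$. If the orbit is defined for all $s\in\mathbb C$, the Borel transforms are entire.*

*The same conclusions hold when $y$ is replaced by the renormalized constant $\tilde y=y+\sum_kC_kw_k(y,\epsilon)$, where $(C_k)$ is any bounded family of linear operators on $X$.*

The choice $C_k=I$ gives $\tilde y=x$ at $t=0$, which is the stroboscopic normalization. The normalization used for oscillators in [2] is identified in Section **3.B**.

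After rescaling $t$ and ε, we may assume $|k|\ge1$ for all $k\in S\setminus0$.

### 2.C Expansion in Trees

A *tree* is a finite planar tree with a root $o$ and $n$ further vertices. We write $v^-$ for the parent of $v$, and $v'\preceq v$ if $v'\neq o$ lies on the path from $o$ to $v$. A *colouring* assigns $\mu_v\in S$ to each $v\neq o$ in such a way that

$$k_v=\sum_{v'\succeq v}\mu_{v'}\ne0 .$$

For $\xi\in\mathbb C^n$ put

$$\sigma_v=\xi_v/k_v,\qquad s_v=\sum_{v'\preceq v}\sigma_{v'},\qquad s_o=0,\qquad \|\xi\|=\sum_v|\xi_v| .$$

Then $|s_v|\le\|\xi\|$.

Let $\Psi(s;y)$ be holomorphic near $s=0\in\mathbb C^n$. We define the formal Laplace transform $\langle\Psi\rangle$ by expanding $\Psi(s(\xi);y)$ in powers of ξ and replacing

$$\prod_v\xi_v^{m_v}\quad\text{by}\quad\prod_v m_v!\,\epsilon^{m_v+1}/k_v .$$

For $n\ge1$, Dirichlet's integral shows that its Borel transform is

$$I(\zeta)=\frac1{\prod_vk_v}\int_{\zeta\,\Xi}\Psi(s(\xi);y)\,d\xi_1\wedge\dots\wedge d\xi_{n-1},\qquad \Xi=\Big\{z\in\mathbb R^n_{\ge0}:\sum z_v=1\Big\}. \tag{2.7}$$

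Let $\mathcal R$ be the universal cover of the Riemann surface of the orbit in $\mathcal O$. It is conformally a disc or a plane, so it is exhausted by relatively compact discs $\mathcal D$ containing the base point. On each $\mathcal D$, continuous dependence on initial data shows that $\Phi_s(y)$ and $(D\Phi_s(y))^{-1}$ are holomorphic and bounded for $y$ near $y_0$.

A *tree series* is a formal sum

$$H=\sum_T\ \sum_{\text{colourings }\mu}\epsilon^{J(T)}\langle\Psi_{T,\mu}\rangle$$

over a list of labelled trees $T$ with integers $J(T)\ge0$. The *order* of $T$ is $N=n+J$. We require two bounds.

- There are at most $C^{N+1}$ trees of order $N$.
- For every $\mathcal D$ there are $r_0,C>0$ such that the $\Psi_{T,\mu}$ are holomorphic and

$$\sum_\mu\|\Psi_{T,\mu}(s;y)\|\le C^{N+1}N^{N/2}\qquad(s\in\mathcal D^n,\ \|y-y_0\|<r_0). \tag{2.8}$$

Apply Cauchy's formula in $s$ on a larger polydisc and sum under the integral. With a new $C$, this gives

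$$\sum_\mu\ \sup_{s\in\mathcal D^n}\|\Psi_{T,\mu}(s;y)\|\le C^{N+1}N^{N/2}. \tag{2.9}$$

In particular, each coefficient of $H$ is an absolutely convergent sum.

**Lemma 1.** *The series $V$ and $(w_k)_k$ are tree series.*

*Proof.* Iterating (2.5) produces two types of vertex, each with a label $j_v\ge0$. We put $J=\sum j_v$. A vertex of the first type comes from $E_k$, has children $v_1,\dots,v_a$, and carries

$$\Psi_v=-f_{\mu_v,j_v,a}(\Phi_{s_v}y)[\Psi_{v_1},\dots,\Psi_{v_a}].$$

A vertex of the second type comes from $Dw_k\cdot g$, has children $v_0,\dots,v_a$, and carries

$$\Psi_v=D_y\Psi_{v_0}\cdot(D\Phi_{s_v}(y))^{-1}f_{\mu_v,j_v,a}(\Phi_{s_v}y)[\Psi_{v_1},\dots,\Psi_{v_a}].$$

For the second type we require $(j_v,a)\ne(0,0)$, and we set $\Psi_v=0$ unless $k_v=k_{v_0}$.

By induction and the chain rule, adding σ to all the times in $\Psi_v$ has the same effect as replacing $y$ by $\Phi_\sigma y$. Moreover, $R_kh$ is the formal Laplace transform of $h(\Phi_{\xi/k}y)$. It follows that the sum over trees in which $o$ has a single child $v$ with $k_v=k$ solves (2.5) for $w_k$. The series $V=E_0$ is obtained by placing $f_{\mu,j,a}(y)$ at the root, with $\mu=-\sum k_{v_i}$, and adding $j$ to $J$.

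There are at most $4^n$ planar trees with $n$ edges. The choices of types and labels of order $N$ are also exponentially bounded in $N$.

Let $n_2$ be the number of vertices of the second type. Each has $j_v\ge1$ or at least two children. There are fewer vertices with at least two children than there are leaves, and every leaf is of the first type. Therefore

$$2n_2\le n+J=N .$$

Near the closure of $\{\Phi_s(y_0):s\in\mathcal D\}$, Cauchy's estimate gives

$$\sum_\mu\|f_{\mu,j,a}(x)[b_1,\dots,b_a]\|\le C^{1+j+a}\prod_i\|b_i\| .$$

We estimate each derivative $D_y$ by Cauchy's formula on a circle of radius $r_0/(2n_2)$, summing over colourings under the integral. For $\|y-y_0\|<r_0/2$ and $r_0\le1$ the resulting bound is

$$C^{N+1}(2n_2/r_0)^{n_2}\le C^{N+1}(N/r_0)^{N/2}.$$

This is (2.8). ∎

### 2.D Deformation of the Simplex

In this subsection $t$ parametrizes a path in the Borel plane. For a function φ on the vertices, write $\Delta_v\varphi=\varphi_v-\varphi_{v^-}$. Summation by parts gives

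$$\sum_v\mu_v\varphi_v=\sum_vk_v\Delta_v\varphi\quad(\varphi_o=0),\qquad \sum_{v'\succeq v}\mu_{v'}\varphi_{v'}=k_v\varphi_v+\sum_{v'\succ v}k_{v'}\Delta_{v'}\varphi . \tag{2.10}$$

In particular, $\sum\xi_v=\sum\mu_vs_v$.

**Lemma 2.** *Under (H1) there is $C_0\ge1$ such that $|[\mu]|\le C_0|\mu|$ for all $\mu\in S$.*

*Proof.* Let $\mu_1,\dots,\mu_m$ generate $S$. The real cone spanned by the vectors $[\mu_i]$ is closed. By compactness of its unit sphere, it suffices to exclude numbers $a_i\ge0$ with

$$\sum a_i[\mu_i]\ne0,\qquad \sum a_i\mu_i=0 .$$

Suppose they exist. By Dirichlet's approximation theorem there are arbitrarily large λ for which all $\lambda a_i$ are arbitrarily close to integers $n_i\ge0$. Then $\sum n_i\mu_i\in S$ is arbitrarily small. It is nonzero because its coordinate vector is large. This contradicts (H1). ∎

Put $\kappa=1/(4C_0)$ and $c_*=2/\kappa$.

**Proposition.** *Let $P\ni0$ be finite, let $d\in(0,1]$ be smaller than the distances between its points, and let $L>0$. There is ν such that the set Ω defined by the sums in (2.6) has the following property.*

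*Let $\gamma:[0,t_1]\to\mathbb C\setminus\Omega$ be Lipschitz, with $t_1\le L$, $|\gamma'|\le1$ and $|\gamma(0)|\le d/4$. Then there is $M$ such that every coloured tree with $n\geq1$ admits a Lipschitz map $\xi:[0,t_1]\times\Xi\to\mathbb C^n$ satisfying:*

*(i) $\xi(0,z)=\gamma(0)z$ and $\sum_v\xi_v(t,z)=\gamma(t)$; also $\xi_v(t,z)=0$ whenever $z_v=0$;*

*(ii) $|\partial_ts_v|\le\min\{c_*,\,M\operatorname{dist}(s_v,P)\}$;*

*(iii) $\|\xi(t,z)-\xi(t,z')\|\le M\|z-z'\|$.*

*The constant $M$ does not depend on the tree or its colouring.*

*Proof.* We seek velocities $Z_v$ for the times $s_v$ with $\sum\mu_vZ_v=1$. They will combine a motion away from $P$ with a dilation about the points of $P$.

**Step 1. Cut-off functions.** For $p\in P\setminus0$ choose a smooth real function $b_p$ equal to 1 for $|s-p|\le d/4$ and to 0 for $|s-p|\ge d/2$. Set

$$C_P=1+2\max_p(\|Db_p\|_\infty+\|D^2b_p\|_\infty),\qquad \nu=2C_0C_PL+1,\qquad Q_p(\xi)=\sum_v[\mu_v]\,b_p(s_v).$$

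This fixes Ω. Given γ, put

$$\delta=\min\{1,\tfrac12\operatorname{dist}(\gamma,\Omega)\},\qquad r=\tfrac18\min(\delta,d),\qquad K=\max\Big\{C_P,\ \frac{12}\delta\sum_i|\omega_i|\Big\}.$$

Call a vertex *near* if $\operatorname{dist}(s_v,P)<r$. Choose a smooth function $\theta:\mathbb C\to[0,1]$ that vanishes on $P$ and equals 1 where $\operatorname{dist}(s,P)\ge r$. Let

$$\eta(s)=\sum_{p\in P}(s-p)\,\chi_0(|s-p|/r),$$

where $\chi_0$ is smooth with values in $[0,1]$, equals 1 on $[0,1]$, vanishes on $[2,\infty)$ and has $|\chi_0'|\le2$. Then

$$|\eta(s)|\le\min\{2r,\operatorname{dist}(s,P)\},\qquad \operatorname{Lip}\eta\le5 .$$

On the support of $Db_p$ we have $\eta=0$ and $\theta=1$.

Let $\mathcal H(\xi)$ be the set of complex functions $h$ on the vertices with $h_o=0$, $|h_v|\le1$ and $|\Delta_vh|\le K|\sigma_v|$. Define

$$W(\xi)=\max_{h\in\mathcal H(\xi)}\operatorname{Re}\sum_v\mu_v\theta(s_v)h_v\ge0,\qquad \alpha(\xi)=\sum_v\mu_v\eta(s_v).$$

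**Step 2.** *If $\varphi\in\mathcal H(\xi)$ is real and vanishes at the near vertices, then*

$$\Big|\sum_v[\mu_v]\varphi_v\Big|\le C_0W(\xi). \tag{2.11}$$

For $\lambda>0$ let $m(\lambda)$ be the sum of the $\mu_v$ with $\varphi_v>\lambda$. For $\lambda<0$ let it be the sum of those with $\varphi_v<\lambda$. Then $m(\lambda)\in S$. Choose a step function $u$ of modulus one with $u\,m=|m|$, and let $h_v$ be the integral of $u$, with respect to Lebesgue measure, over the interval with ends 0 and $\varphi_v$.

We have $|h_v|\le|\varphi_v|$ and $|\Delta_vh|\le|\Delta_v\varphi|$. Hence $h\in\mathcal H(\xi)$ and $\theta(s_v)h_v=h_v$. By Lemma 2,

$$\Big|\sum[\mu_v]\varphi_v\Big|\le\int|[m(\lambda)]|\,d\lambda\le C_0\int|m(\lambda)|\,d\lambda=C_0\sum\mu_vh_v\le C_0W .$$

**Step 3.** *Suppose that $W(\xi)<1/C_0$, that $|Q_p(\xi)|\le\nu-1$ for all $p$, and that $\operatorname{dist}(\sum\xi_v,\Omega)\ge\delta$. Then $|\alpha(\xi)|\ge\delta/2$.*

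Fix a coordinate, and let $a_v\in\mathbb Z$ be that coordinate of $[\mu_v]$. Maximize $\sum a_v\varphi_v$ over the functions φ of Step 2. By (2.11) the maximum is less than 1. The dual linear program minimizes

$$K\sum_v|\sigma_v||j_v|+\sum_{v\text{ not near}}|n_v|,\qquad n_v=a_v-j_v+\sum_{v'^-=v}j_{v'},$$

over real $(j_v)$. This is a minimum-cost flow problem with integer supplies. Its constraint matrix is totally unimodular, so it has an integer optimal solution [17, Ch. 19].

Since the optimal cost is less than 1, this solution has $n_v=0$ at every vertex that is not near, and $\sum|\sigma_v||j_v|<1/K$. For any Lipschitz function ψ with $\psi(0)=0$, summation by parts then gives

$$\Big|\sum_va_v\psi(s_v)-\sum_{v\text{ near}}n_v\psi(s_v)\Big|=\Big|\sum_vj_v\Delta_v\psi(s)\Big|\le\frac{\operatorname{Lip}\psi}K. \tag{2.12}$$

Do this for every coordinate. Let $n_p\in\Gamma$ be the element whose coordinates are the sums of the $n_v$ over $|s_v-p|<r$.

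Taking $\psi=b_p$ in (2.12) gives $|[n_p]-Q_p|\le1$. Hence $\sum n_pp\in\Omega$. Next take $\psi(s)=s-\eta(s)$, which equals $p$ for $|s-p|<r$ and has Lipschitz constant at most 6. We obtain

$$\Big|\sum_v\xi_v-\alpha-\sum_pn_pp\Big|\le\frac6K\sum_i|\omega_i|\le\frac\delta2 .$$

The claim follows.

**Step 4. A Lipschitz choice of a near maximizer.** Put

$$M_1=\frac{K+2\operatorname{Lip}\theta}\kappa+\frac{10}\delta,\qquad R=e^{M_1L},$$

and restrict ξ to the ball $\|\xi\|\le R$.

Call a function of ξ *regular* if it is bounded and Lipschitz on this ball, with constants independent of the tree, the colouring and any vertex index. Call $a_v\xi_v+a_v'\bar\xi_v+a_v''|\xi_v|$ an *edge term* if its coefficients are regular. A family of edge terms defines a uniformly Lipschitz map from the ball into $\ell^1$, and all its partial sums are regular.

In particular $s_v$ is regular. For $\psi=\theta$ or $\eta$, the quantity

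$$k_v\Delta_v\psi(s)=k_v\int_0^1D\psi(s_{v^-}+\lambda\sigma_v)[\sigma_v]\,d\lambda$$

is an edge term. By (2.10), α is regular. So is $N_v/|k_v|$, where $N_v=\sum_{v'\succeq v}\mu_{v'}\theta(s_{v'})$.

For $q$ in the closed unit polydisc of $\mathbb C^n$, set

$$h_v=K\sum_{v'\preceq v}|\sigma_{v'}|q_{v'},\qquad \beta=\sum_v\mu_v\theta(s_v)h_v .$$

*We claim that there is a regular choice of $q_v=q_v(\xi)$ for which*

$$|h_v|\le2,\qquad \operatorname{Re}\beta\ge W(\xi)-\kappa. \tag{2.13}$$

For every $q$, (2.10) gives $|\beta|\le\beta_0:=KR(1+R\operatorname{Lip}\theta)$. Put $\Lambda=16K(\beta_0+1)$, and consider the convex function

$$\mathcal E(q)=-\operatorname{Re}\beta+\Lambda\sum_v|\sigma_v|\,(|h_v|-1)_+^2 .$$

Every element of $\mathcal H(\xi)$ arises from some $q$, so $\min\mathcal E\le-W$.

Let Π be the nearest-point projection onto the closed unit disc. For the inner product $\operatorname{Re}\sum|\xi_v|q_v\bar q'_v$, the gradient of $\mathcal E$ is

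$$(\nabla\mathcal E)_v=\frac K{|k_v|}\Big(-\bar N_v+2\Lambda\sum_{v'\succeq v}|\sigma_{v'}|\,(h_{v'}-\Pi h_{v'})\Big).$$

We use this formula also when $\xi_v=0$; such coordinates affect neither $h$ nor $\mathcal E$. By the Cauchy–Schwarz inequality, the gradient is Lipschitz in $q$ with constant $\Lambda_1=2\Lambda K^2R^2$ in the corresponding norm. Define

$$q^0=0,\qquad q^{m+1}_v=\Pi\big(q^m_v-\Lambda_1^{-1}(\nabla\mathcal E(q^m))_v\big).$$

For a convex function with $\Lambda_1$-Lipschitz gradient on a closed convex set, this projected gradient iteration satisfies

$$\mathcal E(q^m)-\min\mathcal E\le\frac{\Lambda_1\|q^*-q^0\|^2}{2m},$$

where $q^*$ is a minimizer [18, Theorem 3.1]. Here $\|q^*\|^2\le R$. Fix $m\ge\Lambda_1R/(2\kappa)$ and take $q=q^m$. The number of steps does not depend on the tree, so $q_v$ is regular by induction.

We now have $\mathcal E(q)\le-W+\kappa$. This proves the second inequality in (2.13), and it shows that the second term of $\mathcal E$ is at most $\beta_0+1$.

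Suppose that $|h_v|>2$ for some $v$. On the path from $o$ to $v$, consider the vertices after the last one with $|h|\le3/2$. Their $|\sigma|$ sum to at least $1/(2K)$. They therefore contribute at least $\Lambda/(8K)=2(\beta_0+1)$ to the second term, which is impossible. This proves (2.13).

**Step 5. The flow.** Let χ be the piecewise linear function of $\operatorname{Re}\beta$ that equals 0 below κ and 1 above $2\kappa$. Define

$$Z_v=\frac\chi\beta\,\theta(s_v)h_v+\frac{(1-\chi)\,\bar\alpha}{\max(|\alpha|^2,\delta^2/4)}\,\eta(s_v),$$

where the first term is zero when $\chi=0$. Then $Z_o=0$, and

$$|Z_v|\le c_*,\qquad |Z_v|\le M_1\operatorname{dist}(s_v,P),\qquad |\Delta_vZ|\le M_1|\sigma_v|. \tag{2.14}$$

The quantities $k_v\Delta_vh$ are edge terms, and hence so are $k_v\Delta_v(\theta h)$. Thus β is regular and the $k_v\Delta_vZ$ are edge terms. Consequently the equation

$$\frac{d\xi_v}{dt}=\gamma'(t)\,k_v\Delta_vZ,\qquad \xi(0)=\gamma(0)z,$$

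has a right-hand side that is Lipschitz in $\ell^1$, uniformly in the tree.

By (2.14), $|d\xi_v/dt|\le M_1|\xi_v|$. The solution therefore stays in $\|\xi\|\le R/4$, and a vanishing $\xi_v$ remains zero. Since $ds_v/dt=\gamma'Z_v$, (2.14) gives (ii). Gronwall's inequality gives (iii). It remains to show that $\sum\xi_v=\gamma(t)$.

First we bound $Q_p$. Initially $|s_v|\le d/4$, so $Q_p=0$. Along the flow,

$$\frac{dQ_p}{dt}=\chi\sum_v[\mu_v]\varphi_v,\qquad \varphi_v=Db_p(s_v)[\gamma'h_v/\beta],$$

and the derivative is zero when $\chi=0$. The real function $|\beta|\varphi/C_P$ lies in $\mathcal H(\xi)$ and vanishes at the near vertices. When $\chi>0$, (2.13) gives $W\le2|\beta|$. By (2.11),

$$|dQ_p/dt|\le2C_0C_P .$$

Hence $|Q_p|\le\nu-1$ throughout.

Now suppose that $|\sum\xi_v-\gamma(t)|\le\delta$. If $\chi=1$, then $\sum\mu_vZ_v=1$. If $\chi<1$, then $W<3\kappa<1/C_0$, so Step 3 gives $|\alpha|\ge\delta/2$, and again $\sum\mu_vZ_v=1$. By (2.10), the derivative of $\sum\xi_v-\gamma(t)$ vanishes in both cases. This difference starts at zero, so it stays zero. ∎

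### 2.E Analytic Continuation

We show that every tree series, evaluated at $y_0$, is resurgent with exceptional set (2.6). By Lemma 1 this proves the first part of the theorem.

Choose $\rho\le d/4$ so that the disc $|s|\le2\rho$ lifts to a neighbourhood of the base point of $\mathcal R$. For $|\zeta|\le\rho$ we use (2.7) directly. Given a path of length less than $L$ that avoids Ω after its start, we discard a short initial part inside this disc and parametrize the rest by arc length. The Proposition applies to the resulting path γ.

**The times stay in a compact set.** Consider all Lipschitz paths $s(t)$ with $|s(0)|\le\rho$ that satisfy inequality (ii), each preceded by the segment from 0 to $s(0)$. Their lengths are less than $c_*L+1$. By Gronwall's inequality, each is either identically zero or avoids $P$ after its start. By (H2), each lifts to $\mathcal R$.

This family is compact in the uniform norm, by the Arzelà–Ascoli theorem, and lifting is continuous. All the lifts therefore lie in one compact set $\mathcal K\subset\mathcal R$, independent of the tree. Choose $r_1\le\min(1,\rho/3)$ and $\mathcal D$ so that the disc of radius $3r_1$ about each point of $\mathcal K$ lifts into $\mathcal D$.

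**Continuation of one term.** For $|\zeta-\gamma(t)|<r_1$, define $I_t(\zeta)$ by (2.7), with the simplex $\zeta\,\Xi$ replaced by the Lipschitz chain

$$z\longmapsto\xi(t,z)+(\zeta-\gamma(t))z,\qquad z\in\Xi .$$

The integrand is evaluated at the lifted times. The function $I_t$ is holomorphic, and $I_0=I$ near $\gamma(0)$.

For $t'$ close to $t$, join the two chains by a straight homotopy in the hyperplane $\sum\xi_v=\zeta$. On this hyperplane the integrand is a holomorphic form of top degree, so it is closed. By (i), the boundary faces move inside the subspaces $\xi_v=0$, on which the form vanishes. Stokes' theorem gives $I_t=I_{t'}$ on their common domain. Thus the $I_t$ continue $I$ along γ, as in [16].

**Summation over trees.** By (iii), each column of the Jacobian matrix of the chain has $\ell^1$-norm at most $2M+2$. Hadamard's inequality gives

$$\|I_t(\zeta)\|\le\frac{(2M+2)^{n-1}}{(n-1)!}\sup_{\mathcal D^n}\|\Psi\| .$$

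Multiplication by $\epsilon^J$ corresponds to $J$-fold integration along the path, which contributes a factor at most $(L+1)^J/J!$. Terms with $n=0$ are monomials in ζ and obey the same type of bound.

Since $N!/((n-1)!\,J!)\le N2^N$, the bound (2.9) shows that all terms of order $N$ together contribute at most

$$C^{N+1}\,\frac{N^{N/2}}{N!}.$$

These numbers are summable. The series of Borel transforms therefore converges normally on $|\zeta|\le\rho$ and on every disc $|\zeta-\gamma(t)|<r_1$. Terms of order $N$ are $O(\zeta^{N-1})$ at the origin, so the sum is the continuation of $\hat H$.

If the orbit is defined on all of $\mathbb C$, the same estimate applies directly to (2.7) on every disc. In that case $\hat H$ is entire.

### 2.F Other Choices of Integral Constants

Let $c=\sum_kC_kw_k$. This is a tree series with no term of order zero. The generator for $\tilde y=y+c(y)$ is

$$\tilde V=(V+Dc\cdot V)\circ(\mathrm{id}+c)^{-1}.$$

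A product of tree terms is a tree term, obtained by joining the trees at their roots. With one Cauchy estimate, this shows that $V+Dc\cdot V$ is a tree series. It remains to prove that $H\circ(\mathrm{id}+c)^{-1}$ is a tree series whenever $H$ is.

Write $(\mathrm{id}+c)^{-1}=\mathrm{id}+e$, and iterate

$$e=-\sum_a\frac1{a!}D^ac\,[e,\dots,e],\qquad H\circ(\mathrm{id}+e)=\sum_a\frac1{a!}D^aH\,[e,\dots,e].$$

A term of order $N$ is a planar arrangement of $m\le N+1$ factors. One factor comes from $H$ and the others come from $c$. Their orders $N_i$ sum to $N$, and they carry $m-1$ derivatives in total.

Each factor is differentiated only once, by an operator $D^a/a!$. On a ball of half the radius, Cauchy's estimate bounds this operator by $(6/r_0)^a$. The number of arrangements is exponential in $N$, and $\prod N_i^{N_i/2}\le N^{N/2}$. Thus (2.8) is preserved.

Section **2.E** now applies to $\tilde V$ and to the transformed $w_k$. The theorem is proved. ∎

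### 2.G Small Divisors

Equation (2.2) shows that (H2) cannot be dropped. For (H1), let $S$ be any semigroup with nonzero generators $\mu_1,\dots,\mu_m$ that violates (H1). Consider

$$\dot a=\epsilon a^2,\qquad \dot b=-\epsilon b\sum_i\mu_ie^{-\mu_it},\qquad \dot c=\epsilon ab .$$

The leading-order orbit through $(1,1,0)$ is $(1/(1-s),\,1,\,-\log(1-s))$, so (H2) holds. Expand

$$\exp\Big(\epsilon\sum_ie^{-\mu_it}\Big)=\sum_{k\in S}e_k(\epsilon)\,e^{-kt}.$$

Each $e_k$ is an entire function with nonnegative Taylor coefficients and is not identically zero. Equations (2.5) give $g=0$ and, at the point $(1,1,0)$,

$$w_k^{c}=-\frac{e_k(\epsilon)}{e_0(\epsilon)}\sum_{n\ge0}n!\,(\epsilon/k)^{n+1}.$$

A nonzero convergent factor does not change the radius of convergence of a Borel transform. The radius for $w_k^c$ is therefore exactly $|k|$. Hence the Borel transform of $(w_k)_k$ converges in no neighbourhood of the origin, and the conclusion of the theorem fails for every such $S$.

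## 3 Ordinary Differential Equations

### 3.A A Criterion for the Orbit

**Lemma 3.** *Let ω be a nonzero meromorphic differential on a compact Riemann surface. Let $Y$ be the complement of its poles, and let $Y_0$ be a finite set containing its zeros. For $q_0\in Y\setminus Y_0$, the solution $q(s)$ of $\int_{q_0}^q\omega=s$ is endlessly continuable with values in $Y\setminus Y_0$.*

*Proof.* The length metric $|\omega|$ on $Y$ is complete, because the poles are infinitely far away. Closed balls in the universal cover are therefore compact. The ball of radius $L$ about $q_0$ contains finitely many points above $Y_0$. Let $\Sigma_L$ be the set of values of $\int\omega$ at these points.

Take a path of length less than $L$ that avoids $\Sigma_L$ after its start. A partial lift has the same length as the corresponding part of the path, so it has a limit in the ball. This limit does not lie above $Y_0$, and the lift extends past it. ∎

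Solutions of linear equations continue wherever their coefficients do. Hence (H2) also holds for orbits obtained from $q(s)$ by solving such equations.

### 3.B Weakly Nonlinear Oscillator

Let $\ddot u+u=\epsilon\,p(u,\dot u,\epsilon)$, where $p$ is any polynomial. The substitution

$$u=Ae^{-it}+Be^{it},\qquad \dot u=-iAe^{-it}+iBe^{it}$$

gives

$$\dot A=\tfrac i2\epsilon\,p\,e^{it},\qquad \dot B=-\tfrac i2\epsilon\,p\,e^{-it}. \tag{3.1}$$

This has the form (2.3) with $S=i\mathbb Z$. In [2] the renormalized amplitudes are the coefficients of $e^{\mp it}$ in $u$. They are $y^A+w^B_{2i}$ and $y^B+w^A_{-2i}$, so they are covered by the last part of the theorem.

The leading-order RG equation is

$$A'=A\,p_1(AB),\qquad B'=B\,p_2(AB),$$

with polynomials $p_1,p_2$. Hence $\varrho=AB$ solves a scalar polynomial equation $\varrho'=Q(\varrho)$. Either ϱ is constant, or Lemma 3 applies on the sphere with $\omega=d\varrho/Q$ and $Y_0=\{\infty\}$. The amplitudes then solve linear equations. We conclude:

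**Corollary 1.** *The RG equation of every autonomous polynomial weakly nonlinear oscillator is resurgent at every value of the amplitude.*

For the van der Pol equation, $p=(1-u^2)\dot u$, we have $S=2i\mathbb Z$ and $\varrho'=\varrho(1-\varrho)$. If $\varrho_0\neq0,1$, the singular times are

$$s_*+2\pi i\mathbb Z,\qquad s_*=\log(1-1/\varrho_0).$$

The Borel transform of the generator therefore continues along every path that, after its start, avoids $2is_*\mathbb Z+4\pi\mathbb Z$. For $\varrho_0=1$ it is entire.

### 3.C Forced Oscillators

Let $p=p(u,t)$ in (3.1) be a polynomial in $u$ and $e^{\pm it}$. This includes the Mathieu equation and the resonantly forced Duffing equation.

The leading-order equation is then a planar system with a polynomial Hamiltonian. A nonconstant orbit lies on an algebraic curve, and $ds$ extends to a meromorphic differential on the compact normalization of that curve. Apply Lemma 3, with $Y_0$ consisting of the zeros of $ds$ and the points at infinity. The generator is again resurgent at every point.

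The time-dependent spring of [2] can be written as $\ddot u+u=\epsilon^2tu$. Adjoin the variable $\epsilon t$. The leading-order orbit is entire, and so is the Borel transform of the generator.

### 3.D Boundary Layer

The inner equation $\ddot u+\dot u=-\epsilon\,p(u)$, with $p$ a polynomial, is a nonlinear version of the first example in [2]. The substitution $u=A+Be^{-t}$, $\dot u=-Be^{-t}$ gives

$$\dot A=-\epsilon p,\qquad \dot B=\epsilon\,p\,e^t,$$

so that $S=\mathbb Z$. The leading-order equation is

$$A'=-p(A),\qquad B'=p'(A)B .$$

By Lemma 3, the generator is resurgent at every $(A,B)$.

The theorem does not require the exponents to lie in a lattice. For example, $S=i\mathbb Z+\mathbb Z_{\ge0}+\sqrt2\,\mathbb Z_{\ge0}$ satisfies (H1). This semigroup describes periodic forcing together with two incommensurate transients.

## 4 Partial Differential Equations

### 4.A General Discussion

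Consider a dispersive equation on a torus whose linear frequencies are integers. Suppose that the perturbation is polynomial in the field and its conjugate, with trigonometric polynomial coefficients and no derivatives.

Take $X=\ell^1\times\ell^1$ for the Fourier coefficients of the field and of its conjugate, regarded as independent. After removal of the linear flow, each product of Fourier coefficients contributes to exactly one spatial mode and one harmonic in time. The perturbation is therefore a continuous polynomial map into $\ell^1(i\mathbb Z;X)$, and (H1) holds. Only (H2) has to be checked.

### 4.B Nonlinear Schrödinger Equation

On the circle, consider

$$i\partial_tu+\partial_x^2u=\epsilon(a+b|u|^2)u+\epsilon^2p(u,\bar u,x,t),\qquad a,b\in\mathbb C, \tag{4.1}$$

where $p$ is a polynomial in $u$, $\bar u$, $e^{\pm ix}$ and $e^{\pm it}$. Write

$$u=\sum_n A_ne^{inx-in^2t},\qquad \bar u=\sum_n B_ne^{-inx+in^2t},\qquad I_n=A_nB_n .$$

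The cubic resonance condition is $(n_1-n_2)(n_3-n_2)=0$. The leading-order equation is therefore

$$A_n'=-i\Big\{a+b\Big(2\sum_mI_m-I_n\Big)\Big\}A_n,\qquad B_n'=i\Big\{\bar a+\bar b\Big(2\sum_mI_m-I_n\Big)\Big\}B_n .$$

With $a_1=2\operatorname{Im}a$ and $b_1=2\operatorname{Im}b$, it implies

$$I_n'=I_n\Big\{a_1+b_1\Big(2\sum_m I_m-I_n\Big)\Big\}.$$

Put $c_n=I_n(0)$. If $b_1=0$, then $I_n=c_ne^{a_1s}$, and the orbit is entire in $X$.

If $b_1\ne0$ and only finitely many modes are excited, set $Q(\tau)=\prod_m(1+b_1c_m\tau)^2$. Differentiation verifies that

$$I_n=\frac{c_ne^{a_1s}Q(\tau)}{1+b_1c_n\tau},\qquad \int_0^{\tau}\frac{d\tau'}{Q(\tau')}=z(s):=\int_0^se^{a_1s'}ds' .$$

By Lemma 3, τ is endlessly continuable as a function of $z$. The nonconstant entire function $z(s)$ maps paths of length less than $L$ to paths of length less than $Le^{|a_1|L}$. It takes each value only finitely often in $|s|\le L$. Hence τ is endlessly continuable in $s$. So are the $I_n$, which are polynomials in τ times $e^{a_1s}$, and so are the amplitudes, which solve linear equations.

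**Corollary 2.** *For real $b$, the Borel transform of the RG generator of (4.1) is entire at every datum with absolutely summable Fourier coefficients. For complex $b$, the generator is resurgent at every trigonometric polynomial.*

## 5 Summary

The generator of the perturbative renormalization group has a Borel transform that can be continued without end, under hypotheses that involve only the exponents and the leading-order equation. Its possible singularities are found as follows.

(1) Remove the linear part and collect the exponents of the perturbation. Check that the semigroup they generate has no small nonzero elements.

(2) Continue the solution of the leading-order RG equation in complex time. Check that it is endlessly continuable, and record its singular times.

(3) Form the combinations (2.6) of these times, with coefficients in the group generated by the exponents. Only finitely many combinations can obstruct paths of a given length.

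The resulting set is independent of the remaining terms of the perturbation and of the choices of integral constants treated in Section **2.F**.

We do not claim that every point of (2.6) is singular. Nor do we claim the exponential growth bound at infinity that Borel summation requires. Equations on the whole line, such as those in Section 3 of [2], have continuous spectra and lie outside the theorem.
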